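\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\BL{\boldsymbol{\Lambda}}
\def\BF{\boldsymbol{\Phi}}
\def\BFb{\bar{\boldsymbol{\Phi}}}
\def\BXi{\boldsymbol{\Xi}}
\def\bX{\mathbf{X}}
\def\bU{\mathbf{U}}
\def\bG{\mathbf{G}}
\def\bC{\mathbf{C}}
\def\Db{\bar D}
\def\sD{\mathscr{D}}
\def\sX{\mathscr{X}}
\def\sW{\mathscr{W}}
\def\cV{\mathcal{V}}
\def\cM{\mathcal{M}}
\def\fr{\mathfrak}
\def\Ss{\Sigma_{\rm s}}
\def\Sn{\Sigma_{\rm n}}
\def\rd{{\rm d}}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\sf\bfseries Exact Phases of Worldsheet Matter on Half-Shell}\\[5mm]
{\small\sf\bfseries ABSTRACT}\\[2mm]
\parbox{140mm}{\small
We determine how $N$ lefton superfields stratify the field space of $M$ chiral superfields in $(2,2)$-supersymmetric worldsheet models. For an arbitrary K\"ahler potential, the bosonic light-front equations reduce to the kernel of an explicit $(M{+}N)\times(M{+}N)$ matrix. When the leftons couple through isometries, however nonlinearly, the model reduces exactly to an ordinary sigma-model, and a Wilson loop controls its phases. Closed strings are confined near the fixed locus of this loop, and its differential gives all the light-front constraints. We find the group of Wilson loops of every such model. For flat matter coupled linearly, its only simple factors are $SU(n)$ and $Spin(d{+}1)$, and we compute them from the couplings.}
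\end{center}
\noindent PACS: 11.30.Pb, 12.60.Jv

\section{Introduction, Results and Synopsis}
Worldsheet $(2,2)$-supersymmetry has representations that depend on only one light-cone coordinate: the \emph{lefton} superfields $\BL$ and their mirror images, the rightons~\cite{H99}. H\"ubsch and Petrov~\cite{HP} proposed that coupling them to matter stratifies the field space in a way that resembles brane-worlds, and related the coupling to the super-Zeeman effect~\cite{Z}. They gave a phase diagram for one chiral superfield coupled linearly to one lefton, and a formal treatment of quadratic couplings.

Our purpose is to derive the stratification for any number of superfields and for nonlinear couplings, and to classify the outcome. This requires one correction. Refs.~\cite{HP,H10} vary the components of $\BL$ as if they were arbitrary functions on the worldsheet, which yields a constraint at every point. A variation that preserves the lefton condition yields only one constraint per light-ray. The phases then differ from those of Ref.~\cite{HP}, but the brane-world picture survives, and becomes an exact statement:
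\begin{enumerate}
\item For \emph{every} K\"ahler potential, the bosonic light-front field space is stratified by the corank of one finite matrix (Theorem~\ref{t:gen}).
\item Every model in which the leftons act through isometries reduces to a lefton-free sigma-model, with all fermions included (Theorem~\ref{t:sol}). In particular, $\BFb\,G(\BL)\,\BF$ reduces to free fields for any positive matrix function $G$.
\item In these models the brane is the fixed locus of a Wilson loop $W$, and the light-front constraints are given by $\rd W$. We determine exactly which $W$ occur (Theorem~\ref{t:W}).
\item For the full linear family $\BFb(1+\BL^ah_a)\BF$, we compute the group of Wilson loops from the matrices $h_a$ (Theorem~\ref{t:lin}). Irreducible couplings give $U(M)$ unless they form a Clifford system. For $U(M)$, branes of complex dimension $k=0,\dots,M$ occur on strata of codimension $k^2$ among the regular leftons, which are open and dense.
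\end{enumerate}

Several ingredients are known. Russo and Tseytlin~\cite{RT} solved the closed string in a constant magnetic field by a left-moving rotation to twisted free fields; this is the abelian, flat prototype of Theorem~\ref{t:sol}(a). Lindstr\"om and Ro\v cek~\cite{LR} describe the local geometry of sigma-models coupled to left-moving multiplets as a null quotient; see also Ref.~\cite{BLR26}. Our solvable Lagrangians have the form of a superspace gauging~\cite{HKLR}, with a composite prepotential. The proof of Theorem~\ref{t:W} adapts standard arguments on holonomy and endpoint maps~\cite{AS,M}. That of Theorem~\ref{t:lin} follows the distinction between rank two and higher rank familiar from Jordan algebras~\cite{JNW}. To our knowledge, the stratifications and the classification themselves are new. The analysis is classical throughout.

After fixing notation, we treat arbitrary potentials in section~\ref{s:gen} and the solvable class in section~\ref{s:sol}. Section~\ref{s:ex} works out the linear and some nonlinear models, and section~\ref{s:C} summarizes. Two longer proofs are in Appendix~\ref{s:A}.

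\subsection{Superspace and Worldsheet Notation}
Set $u=\frac12(\tau+\sigma)$ and $v=\frac12(\tau-\sigma)$. A dot denotes $\partial_u$ and a prime denotes $\partial_v$. As in Ref.~\cite{HP}, the only nonzero anticommutators of superderivatives are
\begin{equation}
 \{D_+,\Db_+\}=2i\partial_u,\qquad \{D_-,\Db_-\}=2i\partial_v .
\end{equation}
The chiral superfields $\BF^i$ obey $\Db_\pm\BF^i=0$. The real leftons $\BL^a$ obey $D_-\BL^a=\Db_-\BL^a=0$, and so do not depend on $v$. We write
\begin{equation}
 \phi=\BF|,\quad F=D_+D_-\BF|,\quad \ell=\BL|,\quad
 L=\tfrac12[\Db_+,D_+]\BL|,\quad \zeta=\tfrac12(\dot\ell-iL),
\end{equation}
so that $\Db_+D_+\BL|=2i\zeta$. A configuration is \emph{bosonic} if its fermions vanish and its other components are ordinary smooth functions. The Lagrangian is
\begin{equation}
 \mathscr L=\tfrac14[\Db_+,D_+][\Db_-,D_-]\,K(\BL;\BF,\BFb)\big| .\label{e:L}
\end{equation}
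Here $\ell$ lies in a convex open set $\sD\subset\IR^N$ containing $0$, and $\phi$ in a domain $\sX\subset\IC^M$. Subscripts on $K$ denote derivatives. The Hermitian matrix $g=[K_{\bar\jmath i}]$ is positive, unless stated otherwise.

Besides the plane, we consider the closed-string and the light-front cylinders,
\begin{equation}
 \Ss:~(u,v)\sim(u+2\pi,v-2\pi),\qquad \Sn:~(u,v)\sim(u,v+2\pi).
\end{equation}
A \emph{solution} is a configuration at which the action is stationary under all compactly supported variations that preserve the superfield constraints.

\section{Lefton Variations and Stratified Field-Space}\label{s:gen}
\subsection{The Equations of Motion}
Varying $\BFb$ gives $D_+D_-K_{\bar\jmath}=0$. Since $D_-$ annihilates $\BL$ and $\BFb$, this reads
\begin{equation}
 D_+\big(g\,D_-\BF\big)=0.\label{e:mat}
\end{equation}
A variation $\delta\BL$ is constant along each light-ray $u=\text{const}$. On the plane and on $\Ss$ these rays leave every compact set, so there is no lefton equation: the leftons are functional moduli. On $\Sn$ the rays are closed, and
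\[
 \delta\!\int\!\rd u\,\rd v\,\mathscr L
 =\int\!\rd u\;\tfrac12[\Db_+,D_+]\big(\delta\BL^a\,\bC_a\big)\big|,\qquad
 \bC_a:=\oint\!\rd v\;\Db_-D_-K_a=-\oint\!\rd v\;D_-\Db_-K_a .
\]
The two forms of $\bC_a$ show that it is a lefton. The four components of $\delta\BL^a$ are arbitrary test functions of $u$, so the lefton equation is
\begin{equation}
 \bC_a=0.\label{e:sum}
\end{equation}

An off-shell formulation gives the same answer. Leave $\BL^a$ unconstrained and add $\BL^a(\mathbf Y_a+\bar{\mathbf Y}_a)$ to $K$, with semichiral~\cite{BLR} multipliers, $\Db_-\mathbf Y_a=0$. Varying these imposes the lefton condition, and varying $\BL^a$ gives $\mathbf Y_a+\bar{\mathbf Y}_a=-K_a$. Expanded in the odd coordinates of the minus sector, this equation fixes $\operatorname{Re}\mathbf Y_a$ and $D_-\mathbf Y_a$ algebraically, and leaves
\[
 i\partial_v(\mathbf Y_a-\bar{\mathbf Y}_a)=-\tfrac12[\Db_-,D_-]K_a .
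\]
This can always be integrated along an open ray. Along a closed ray, it can be integrated precisely when~\eqref{e:sum} holds.

The equations of Ref.~\cite{HP} instead set four components of $\frac12[\Db_-,D_-]K_a$ to zero at every point. They imply~\eqref{e:sum}, but are not determined by the action. For instance, $K\to K+\BL(\BF+\BFb)$ changes $\mathscr L$ by a total derivative, yet shifts the first of those equations by $i(\phi-\bar\phi)'$.

\subsection{The Strata for an Arbitrary Potential}
Given $\ell\in\sD$ and a loop $\phi(v)$ in $\sX$, let $g_0=g|_{v=0}$ and define
\begin{gather}
 T'=-\phi'^k g^{-1}(\partial_kg)\,T,\quad T(0)=1,\qquad
 m_a(v)=\int_0^v T^{-1}g^{-1}(\partial_ag)\,\phi'\,\rd v,\\
 n_{ab}=\int_0^{2\pi}\!\big(K_{abi}\,\phi'^i+m_a'^{\,\dagger}g_0\,m_b\big)\rd v,\qquad
 \cM=\begin{bmatrix}1-T(2\pi)^{-1}&-m_b(2\pi)\\ -m_a(2\pi)^\dagger g_0&n_{ab}\end{bmatrix}.
\end{gather}
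Set $\kappa=\dim_\IC\ker\cM$, so that $0\le\kappa\le M+N$.

\begin{theorem}\label{t:gen}
A bosonic configuration on $\Sn$ is a solution if and only if $F=0$ and, for every $u$,
\begin{equation}
 \oint K_{ai}\,\rd\phi^i=0,\qquad
 \cM\begin{bmatrix}Z\\ \zeta\end{bmatrix}=0,\qquad
 \dot\phi=T\,(Z-\zeta^bm_b),\label{e:three}
\end{equation}
where $Z=\dot\phi|_{v=0}$. Suppose that the initial data $(\ell,\phi)$ satisfy the first condition and that $\kappa$ is constant on a $C^1$ neighborhood of them. Then the solutions with these data are parametrized, locally in $u$, by $\kappa$ arbitrary complex functions of $u$.
\end{theorem}

\begin{proof}
The lowest component of~\eqref{e:mat} is $gF=0$. For any function $f(\BL;\BF,\BFb)$,
\[
 \Db_-D_-f=2if_i\,\BF'^i+f_{i\bar\jmath}\,(\Db_-\BFb^{\bar\jmath})(D_-\BF^i).
\]
On a bosonic configuration with $F=0$, the last term contributes neither to the lowest component nor to the $\Db_+D_+$ component. On the first term, $\Db_+D_+$ acts as $2i\Delta$, where $\Delta$ is the derivation with $\Delta\ell=\zeta$, $\Delta\phi=\dot\phi$ and $\Delta\bar\phi=0$.

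Put $c_a=2i\oint K_{ai}\rd\phi^i$, which is real. The remaining equations are $\Delta(g\phi')=0$ and $c_a=\Delta c_a=0$. Using the symmetry of $K_{\bar\jmath ik}$ in the first and integrating by parts in the last, we obtain
\begin{align}
 \dot\phi'+\phi'^kg^{-1}(\partial_kg)\,\dot\phi&=-\zeta^bg^{-1}(\partial_bg)\,\phi',\label{e:b1}\\
 \zeta^b\oint K_{abi}\,\rd\phi^i&=\oint\phi'^\dagger(\partial_ag)\,\dot\phi\;\rd v.\label{e:b2}
\end{align}
The solution of~\eqref{e:b1} is the third equation in~\eqref{e:three}, and its periodicity is the first row of the second. Differentiation shows that $T^\dagger gT=g_0$. The integrand on the right of~\eqref{e:b2} therefore equals $m_a'^{\,\dagger}g_0(Z-\zeta^bm_b)$, which gives the second row.

For the last claim, $T$, $m_a$ and $\cM$ depend smoothly on $(\ell,\phi)\in\sD\times C^1(S^1,\sX)$, and $T,m_a$ are $C^1$ in $v$. Choose a smooth local frame of $\ker\cM$ and prescribe the $\kappa$ coefficients of $(Z,\zeta)$ as functions of $u$. Then $\dot\ell=2\operatorname{Re}\zeta$ and $\dot\phi=T(Z-\zeta^bm_b)$ form an ordinary differential equation on this Banach manifold. It has a unique local solution, and $L=-2\operatorname{Im}\zeta$. The first condition persists, since $\dot c_a=2\operatorname{Re}\Delta c_a=0$. Smoothness in $v$ also persists: if $\phi$ is $C^k$ in $v$ then so is $\dot\phi$, and $\Delta(g\phi')=0$ is a linear equation in $u$ for $\phi'$ with $C^k$ coefficients.
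\end{proof}

The corank $\kappa$ thus counts the complex directions in which the equations allow the fields to move with $u$. Where $\kappa=0$, all of $\dot\ell$, $L$ and $\dot\phi$ vanish.

\section{A Solvable Class}\label{s:sol}
Let $H\subset U(n)$ be a compact connected group with Lie algebra $\fr h$. Let $H^\IC$ act holomorphically on $\sX$, and let $K_0$ be an $H$-invariant K\"ahler potential. For any real-analytic $V:\sD\to i\fr h$ with $V(0)=0$, put
\begin{equation}
 K=K_0\big(e^{V(\BL)/2}\cdot\BF\big),\qquad G=e^V,\label{e:K}
\end{equation}
where the conjugate argument of $K_0$ is suppressed. For $\sX=\IC^M$, $H=U(M)$ and $K_0=\BFb\BF$, this is $K=\BFb\,G(\BL)\BF$. By invariance,
\begin{equation}
 K=K_0(k\cdot\BF)\quad\text{for every $k\in H^\IC$ with $k^\dagger k=G$.}\label{e:any}
\end{equation}

\subsection{The Lefton Wilson Line}
\begin{lemma}
A lefton $\bG$ with values in $\exp(i\fr h)$ factors as $\bG=\bU^\dagger\bU$, where $\bU$ is an $H^\IC$-valued lefton with $\Db_+\bU=0$. It is unique if we require $\bU|=\bG^{1/2}|$ at $u=0$. If $\bG$ is $2\pi$-periodic, then $\bU(u+2\pi)=W\bU(u)$ with a constant $W\in H$.
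\end{lemma}

\begin{proof}
Let $\Gamma=\bG^{-1}D_+\bG$ and $A=\frac1{2i}\Db_+\Gamma$. Any such factor must satisfy
\begin{equation}
 D_+\bU=\bU\Gamma,\qquad \Db_+\bU=0,\qquad \dot\bU=\bU A.\label{e:U}
\end{equation}
The operators $D_++\Gamma$ and $\Db_+$ square to zero. Their anticommutator, $2i(\partial_u+A)$, therefore commutes with both, so the three form a flat $\fr h_\IC$-connection on $\IR^{1|2}$. By the Frobenius theorem~\cite{DM} such a connection is pure gauge: the system~\eqref{e:U} has a unique solution with the given initial value.

For this solution $D_+(\bG\bU^{-1})=0$, so $D_+$ annihilates $\bU^{\dagger-1}\bG\bU^{-1}$. This matrix is Hermitian, so $\Db_+$ annihilates it too. It is thus constant, and equals $1$ by the initial condition. In the periodic case, $\bU(u+2\pi)$ also solves~\eqref{e:U} and also factors $\bG$. It hence differs from $\bU(u)$ by a constant unitary left factor.
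\end{proof}

Apply this to $\bG=G(\BL)$. For a bosonic lefton, $U=\bU|$ solves $\dot U=U\zeta^aG^{-1}\partial_aG$, so that $W$ is a Wilson loop. For $\eta\in i\fr h$, define
\begin{equation}
 \mu_\eta(x)=\frac{\rd}{\rd t}K_0(e^{t\eta/2}\cdot x)\Big|_{t=0},\qquad
 \BXi_a=\bU^{\dagger-1}(\partial_aG)\,\bU^{-1}=\bU\,G^{-1}(\partial_aG)\,\bU^{-1}.
\end{equation}
The two forms of $\BXi_a$ show that it is Hermitian and lies in $\fr h_\IC$, hence in $i\fr h$.

\begin{theorem}\label{t:sol}
For the potential~\eqref{e:K}, Eq.~\eqref{e:mat} holds if and only if the chiral superfield $\bX=\bU\cdot\BF$ solves the ordinary sigma-model with potential $K_0$. Moreover:
\begin{itemize}
\item[(a)] The solutions on $\Ss$ consist of an arbitrary periodic lefton and a sigma-model solution with $\bX(u+2\pi,v-2\pi)=W\cdot\bX(u,v)$.
\item[(b)] The solutions on $\Sn$ consist of a lefton and a $v$-periodic sigma-model solution with
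\begin{equation}
 Q(\BXi_a)=0,\qquad\text{where}\quad Q(\eta):=\oint\rd v\;\Db_-D_-\,\mu_\eta(\bX).\label{e:Q}
\end{equation}
The linear form $Q$, the Noether charge of $\bX$, is constant on superspace.
\end{itemize}
\end{theorem}

\begin{proof}
By~\eqref{e:any}, $K=K_0(\bX)$. At fixed $\BL$, the map $\BF\mapsto\bX$ is an invertible local change of chiral variables. This proves the first claim and, with the Lemma, part (a).

Next, $G+t\,\partial_aG=(e^{t\BXi_a/2}\bU)^\dagger(e^{t\BXi_a/2}\bU)+O(t^2)$, so~\eqref{e:any} gives $K_a=\mu_{\BXi_a}(\bX)$. As $\BXi_a$ is a lefton, $\bC_a=Q(\BXi_a)$.

Finally, let $\eta^i$ be the holomorphic vector field that generates $e^{t\eta}$. Invariance under $e^{it\eta}$ makes $\eta^i\partial_iK_0$ real, whence $\mu_\eta=\bar\eta^{\bar\jmath}\partial_{\bar\jmath}K_0$. The factor $\bar\eta^{\bar\jmath}$ is antichiral, so $D_+D_-\mu_\eta=0$ on solutions, and $D_+Q=0$. A real lefton annihilated by $D_+$ is constant.
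\end{proof}

This proof never inverts $g$. It therefore also covers projective targets in homogeneous coordinates, such as $K=\log\big(\BFb\,G(\BL)\BF\big)$.

\subsection{Two Stratifications from One Map}
Eq.~\eqref{e:U} gives $D_+\BXi_a=R_{ab}\,D_+\BL^b$, with
$R_{ab}=\bU^{\dagger-1}\big(\partial_a\partial_bG-\partial_aG\,G^{-1}\partial_bG\big)\bU^{-1}$.
For a bosonic lefton, the components of $\BXi_a$ are therefore
\begin{equation}
 \xi_a=\BXi_a|,\qquad
 \rho_a=\tfrac12[\Db_+,D_+]\BXi_a|=i\big(R_{ab}\zeta^b-R_{ba}\bar\zeta^b\big)\big| .\label{e:rho}
\end{equation}
For an interval $I$, let $\fr c_I$ be the real span of all $\xi_a(u)$ and $\rho_a(u)$ with $u\in I$, and write $\fr c=\fr c_{[0,2\pi]}$. Since $Q$ is constant, Eq.~\eqref{e:Q} says that
\begin{equation}
 Q\text{ vanishes on }\fr c_\IR.\label{e:fin}
\end{equation}
The matter is thus subject to only $\nu:=\dim\fr c_\IR\le\dim H$ real conditions.

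Let $\fr w\subset\fr h$ be the Lie algebra generated by all $iV(\ell)$ with $\ell\in\sD$, and let $\sW\subset H$ be its connected subgroup. Call a bosonic lefton \emph{regular} if $\fr c=i\fr w$.

\begin{theorem}\label{t:W}
For bosonic leftons:
\begin{itemize}
\item[(a)] Always $\fr c_\IR\subset i\fr w$, and $W\in\sW$ if the lefton is periodic.
\item[(b)] Under variations of a periodic lefton that vanish near $u\in2\pi\mathbb Z$,
\begin{equation}
 2i\,\delta W\,W^{-1}=\int_0^{2\pi}\big(\xi_a\,\delta L^a+\rho_a\,\delta\ell^a\big)\,\rd u.\label{e:dW}
\end{equation}
\item[(c)] Regular leftons are open and dense in the $C^\infty$ topology, both among all leftons and among periodic ones.
\item[(d)] The map $\BL\mapsto W$ is a submersion of the regular periodic leftons \emph{onto} $\sW$.
\end{itemize}
\end{theorem}
The proof is in Appendix~\ref{s:A}.

\subsection{A Physics Interpretation}
\paragraph{On the closed string:}
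By Theorem~\ref{t:sol}(a), a bosonic solution $x=\bX|$ is a wave map twisted by the isometry $W$. Its energy $E=\int_0^{4\pi}(|\partial_\tau x|^2+|\partial_\sigma x|^2)\,\rd\sigma$ is conserved, and the Cauchy--Schwarz inequality gives
\begin{equation}
 \operatorname{dist}(x,W\cdot x)^2\le4\pi E\qquad\text{at every point and for all time.}\label{e:conf}
\end{equation}
The solutions with $E=0$ are precisely the constant maps into the fixed locus $\sX^W$. We call this locus the \emph{brane}. For flat matter it is $\ker(W-1)$: a string moves freely along it, and~\eqref{e:conf} bounds its transverse excursions. This is the confinement familiar from orbifold twisted sectors~\cite{DHVW}, but the twist now varies with the lefton.

By Theorem~\ref{t:W}(d), the branes that occur are exactly the $\sX^W$ with $W\in\sW$. Any stratification of $\sW$ by the type of $\sX^W$ pulls back to the regular leftons with the same codimensions.

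\paragraph{On the light front:}
By~\eqref{e:fin} and~\eqref{e:dW}, the charge must annihilate the variations of the Wilson line. For a regular lefton, the matter must be neutral under all of $\sW$. Charged matter exists only on the special strata where $\nu<\dim\sW$.

\paragraph{The Zeeman spectrum:}
For flat matter $D_+D_-\bX=0$. On an eigenspace where $W=e^{2\pi i\alpha}$,
\begin{equation}
 x=\sum_{n\in\mathbb Z}\big(a_ne^{-i(n+\alpha)v}+b_ne^{i(n+\alpha)u}\big),\qquad \phi=U^{-1}x,
\end{equation}
with an additional drift term proportional to $\tau$ only if $\alpha\in\mathbb Z$. The fermions $D_\pm\bX|$ have the same shifted frequencies.

An analogous formula governs small oscillations for an \emph{arbitrary} $K$. Any chiral $\BF_0$ with $D_-\BF_0=0$ solves~\eqref{e:mat}. The linearized equation is $D_+(\bG D_-\delta\BF)=0$, with the lefton $\bG=g(\BL;\BF_0,\BFb_0)$. The Lemma, with $H=U(M)$, turns it into $D_+D_-(\bU\delta\BF)=0$.

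\section{Linear and Nonlinear Models}\label{s:ex}
The linear model of Ref.~\cite{HP}, extended to $N$ leftons, is
\begin{equation}
 K=\BFb\,(1+\BL^ah_a)\,\BF,\qquad h_a^\dagger=h_a,\qquad \sD=\{\ell:1+\ell^ah_a>0\}.\label{e:lin}
\end{equation}

\subsection{A Single Chiral Superfield}
Take $M=N=1$ and $h\neq0$.

\paragraph{Wherever $1+h\ell>0$:}
The field $\bX$ is free. On $\Ss$ its twist is
\begin{equation}
 \alpha=-\frac1{4\pi}\int_0^{2\pi}\frac{hL}{1+h\ell}\,\rd u .
\end{equation}
The brane is all of $\IC$ on the hypersurfaces $\alpha\in\mathbb Z$, and is a point elsewhere. On $\Sn$, the superfield $\BXi=h/(1+h\BL)$ is invertible, so the only constraint is $Q=0$. The region $1+h\ell<0$ is the same up to the sign of the action.

For example, $\BL=0$ and $\phi=\sqrt2\,e^{iv}+e^{-2iv}$ is a solution on $\Sn$. Its angular momentum density, $\operatorname{Im}(\bar\phi\phi')=-\sqrt2\cos3v$, vanishes only on average. Ref.~\cite{HP} describes this region, its phase~A, as having no dynamics. In fact it has infinitely many propagating modes even under the pointwise equations: these are solved by $\BL=0$ and any real $\phi(v)$, with all other components zero.

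\paragraph{Wherever the metric degenerates:}
Take a bosonic lefton with constant $\ell$ and $L$ on the plane, now for any $M$ and $N$, and allow $G=1+\ell^ah_a$ to be singular. By~\eqref{e:mat}, the right-movers $Y=\phi'$ and $Y=D_-\BF|$ obey
\[
 2G\,\dot Y=iB\,Y,\qquad B=L^ah_a .
\]
Suppose that $\det(B-2sG)$ is a nonzero polynomial in $s$, of degree $k$. The Weierstrass form of a regular matrix pencil~\cite{G} splits this system into $k$ ordinary first-order equations and a nilpotent part that has only the zero solution. So exactly $k$ right-moving multiplets survive, while all $M$ left-moving functions $\phi(u)$ remain. For $M=N=1$ and $\ell=-1/h$, a flux $L\ne0$ removes the right-movers altogether.

\subsection{More Superfields}
Let $\cV$ be the real span of the $h_a$. Decompose $\IC^M$ into $\cV$-irreducible subspaces, and keep one \emph{block} $E_j$ from each unitary equivalence class. On a block, write $h=c(h)+\gamma(h)$ for $h\in\cV$, with $c(h)$ scalar and $\gamma(h)$ traceless. Call the block \emph{spinorial} if $\gamma(h)^2=q(h)$ for all $h$, where $q$ is a scalar quadratic form of rank $d\ge4$. Finally, factor
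\begin{equation}
 p_j(\ell):=\det\nolimits_{E_j}(1+\ell^ah_a)=\prod_\beta f_\beta(\ell)^{\,t_{j\beta}}
\end{equation}
into distinct irreducible real polynomials with $f_\beta(0)=1$.

\begin{theorem}\label{t:lin}
For the model~\eqref{e:lin}, the group $\sW$ is compact, and
\begin{equation}
 \fr w\;\cong\;\fr u(1)^{\oplus\operatorname{rank}[t_{j\beta}]}\;\oplus
 \bigoplus_{E_j\ \text{\rm not spinorial}}\!\!\fr{su}(E_j)\;\oplus\;
 \bigoplus_{(c,q)}\fr{so}(d+1).
\end{equation}
The last sum runs over the distinct pairs $(c,q)$ of the spinorial blocks. On those blocks, $\fr{so}(d+1)$ acts in a spin or half-spin representation.
\end{theorem}
The proof is in Appendix~\ref{s:A}. We spell out three cases.

\paragraph{One lefton:}
Let $h$ have $s\ge1$ distinct nonzero eigenvalues $\epsilon_j$. Then $\sW=U(1)^s$, and the branes are exactly the sums of $\ker h$ with any collection of the other eigenspaces. Eq.~\eqref{e:rho} gives $\xi=h(1+\ell h)^{-1}$ and $\rho=-L\xi^2$. The functions $\epsilon_j/(1+\ell\epsilon_j)$ are linearly independent on any interval, so the light-front phases are
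\begin{equation}
 \nu=\begin{cases}
 1&\text{if $\ell$ is constant and $L\equiv0$},\\
 \min(2,s)&\text{if $\ell$ is constant and $L\not\equiv0$},\\
 s&\text{if $\ell$ is not constant}.
 \end{cases}
\end{equation}

\paragraph{Irreducible, non-spinorial couplings:}
This includes generic couplings of two or three leftons, for every $M$, since $d\le N$. Here $\sW=U(M)$. A unitary matrix with a $k$-dimensional fixed space is specified by that space and by its action on the complement. This takes $2k(M-k)+(M-k)^2=M^2-k^2$ real parameters. Hence, for each $0\le k\le M$, the regular leftons whose brane has complex dimension $k$ form a nonempty submanifold of codimension $k^2$. On the light front, two regular leftons already impose $M^2$ conditions.

\paragraph{Irreducible, spinorial couplings:}
Here $\sW$ is the image of $U(1)\times Spin(d+1)$, and the generic number of conditions is $1+\frac12d(d+1)$. Some brane dimensions are now forbidden. For $d=2m$, the $M=2^m$ eigenvalues of $W$ are $\exp i(\alpha_0\pm\alpha_1\pm\dots\pm\alpha_m)$. If $W$ is not scalar, flipping a suitable sign pairs each eigenvalue with a different one. So no brane has dimension $k$ with $M/2<k<M$.

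\subsection{Nonlinearity}
The restriction to unitary and spin factors is special to linear couplings. If $i\eta_1,\dots,i\eta_r$ span any subalgebra of $\fr h$, then $V(\ell)=\sum_{k=1}^r\ell^k\eta_k$ has that subalgebra as its $\fr w$. By Theorem~\ref{t:W}, \emph{every} connected Lie subgroup of $H$ is the group of Wilson loops of a model with a single lefton.

For the quadratic potential $K=\BL^2\mathbf A+\BL\mathbf B$ of Ref.~\cite{HP}, with $\mathbf A,\mathbf B$ functions of the matter, Eq.~\eqref{e:sum} gives
\begin{equation}
 \BL=-\frac{\oint\rd v\,\Db_-D_-\mathbf B}{2\oint\rd v\,\Db_-D_-\mathbf A}
\end{equation}
wherever the denominator is invertible. The right-hand side is automatically a lefton. The additional unidexterous constraints on the matter found in Ref.~\cite{HP} therefore do not arise.

Theorem~\ref{t:gen} applies also without isometric couplings. Take $K=\log(1+\BFb\BF)+\BL^2\BFb\BF$ at $\ell=0$, with $\phi=re^{iv}$. The first condition in~\eqref{e:three} holds and $m=0$, so
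\[
 \cM=\operatorname{diag}\big(1-e^{-4\pi ir^2/(1+r^2)},\;4\pi ir^2\big).
\]
Thus $\kappa=2$ for the point loop $r=0$, $\kappa=1$ on the equator $r=1$, and $\kappa=0$ otherwise.

\section{Conclusions}\label{s:C}
Leftons do stratify the field space of worldsheet matter, as H\"ubsch and Petrov proposed. Once they are varied as leftons, the strata have the following features:
\begin{enumerate}
\item For any potential, the bosonic light-front strata are the rank loci of the matrix $\cM$.
\item For couplings through isometries, each lefton selects a twisted sector of an ordinary sigma-model, and the fixed locus of the twist is a brane-world.
\item The twists fill the group $\sW$, which serves as a finite-dimensional phase diagram. The differential of the twist gives the light-front constraints.
\item For flat matter, linear couplings give only tori, unitary groups and spin groups as factors of $\sW$. Nonlinear couplings give every connected Lie subgroup of $U(M)$.
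\end{enumerate}
Exchanging $u\leftrightarrow v$ gives the same results for rightons. We have not treated quantization, simultaneous coupling to leftons and rightons, or non-constant leftons that cross the locus $\det g=0$.

\appendix
\section{Computational Details}\label{s:A}
\subsection{Proof of Theorem~\ref{t:W}}
A subalgebra $\fr a\subset\fr u(n)$ is the sum of its center and a compact semisimple algebra. Hence the connected group of $\fr a_\IC$ has the polar decomposition $\mathscr A\exp(i\fr a)$, where $\mathscr A$ is the connected group of $\fr a$, whether or not it is closed.

\paragraph{Part (a):}
As $G\in\exp(i\fr w)$, we have $G^{-1}\partial_aG\in\fr w_\IC$, and $\bU$ lies in the connected group of $\fr w_\IC$. So the Hermitian $\BXi_a$ lies in $i\fr w$, and the unitary $W$ lies in $\sW$.

\paragraph{Part (b):}
The superfield $\Omega=\delta\bU\,\bU^{-1}$ is chiral, and varying $\bG=\bU^\dagger\bU$ gives $\Omega+\Omega^\dagger=\BXi_a\delta\BL^a$. Applying $\frac12[\Db_+,D_+]$ yields
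\[
 i\partial_u(\Omega-\Omega^\dagger)|=\xi_a\delta L^a+\rho_a\delta\ell^a .
\]
Now $\Omega|$ vanishes at $u=0$ and equals the anti-Hermitian matrix $\delta W\,W^{-1}$ at $u=2\pi$. Integration gives~\eqref{e:dW}. In particular, these $\delta W\,W^{-1}$ fill exactly $i\fr c$.

\paragraph{Part (d):}
Call a periodic lefton \emph{resting} if $\ell=L=0$ near $u\in2\pi\mathbb Z$. Treating $L\,\rd u$ as a one-form, we may reparametrize, reverse and concatenate resting leftons. Reversal inverts $W$, and concatenation gives
\begin{equation}
 W_{12}=W_1W_2,\qquad \fr c_{12}=\fr c_1+W_1\fr c_2W_1^{-1}.\label{e:cat}
\end{equation}
Let $\fr a\subset\fr w$ be the sum of the spaces $i\fr c$ over all resting leftons. By~\eqref{e:cat}, it is invariant under conjugation by their Wilson loops. Differentiating this statement and using (b) shows that $\fr a$ is a Lie algebra.

Every $\ell\in\sD$ is visited by a resting lefton with $L=0$. Along it, $\dot UU^{-1}=\frac12\dot\ell^a\xi_a\in i\fr a$ and $U(0)=1$. By the polar decomposition, $G(\ell)=U^\dagger U\in\exp(i\fr a)$. Hence $iV(\ell)\in\fr a$, and so $\fr a=\fr w$.

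Choose finitely many resting leftons whose spaces $i\fr c$ span $\fr w$. Follow each by its reverse, and concatenate them all. By~\eqref{e:cat}, the result $\BL_*$ is regular and has $W=1$. By (b), the Wilson loops of resting leftons contain a neighborhood of $1$ in $\sW$. They form a group, so they fill $\sW$. Concatenation with $\BL_*$ makes any resting lefton regular without changing $W$. This proves surjectivity, and (b) gives submersivity.

\paragraph{Part (c):}
Regularity means that some finite set of values $\xi_a(u_j),\rho_a(u_j)$ has a nonzero determinant in $i\fr w$, which is an open condition. Fix such a determinant for $\BL_*$. Along $(1-t)\BL+t\BL_*$, it is analytic in $t\in[0,1]$ and nonzero at $t=1$. It is therefore nonzero for arbitrarily small $t>0$.\qed

\subsection{Proof of Theorem~\ref{t:lin}}
Expanding $\log(1+th)$ in $t$ shows that $ih^k\in\fr w$ for all $h\in\cV$ and $k\ge1$. Conversely, $\log(1+h)$ is a real polynomial in $h$ without constant term. So $\fr w$ is generated by these $ih^k$.

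Write $\fr w=\fr z\oplus\fr s$, with $\fr z$ the center and $\fr s$ semisimple. By Schur's lemma, $\fr z$ is scalar on each block. The $\fr s$-component of an element of $\fr w$ is therefore its blockwise traceless part. For a block $E$, let $r$ be the largest number of distinct eigenvalues of $h|_E$ for $h\in\cV$. If $r=1$, then $\dim E=1$.

\paragraph{A block with $r=2$:}
The $\gamma(h)$ form a space of dimension $d\ge2$, by irreducibility. Each nonzero one has exactly one positive and one negative eigenvalue. The multiplicity of the positive one is locally constant, hence constant, as $\IR^d\smallsetminus0$ is connected. Comparing $\gamma$ with $-\gamma$ shows that the two multiplicities agree. The eigenvalues are thus opposite, and $\gamma(h)^2=q(h)$.

So $E$ is an irreducible Clifford module, and the traceless part of $h^k$ is a multiple of $\gamma(h)$. The $i\gamma(h)$ generate $\fr{so}(d+1)$ in a spin or half-spin representation. For $d=2,3$, we have $\dim E=2$ and the image is $\fr{su}(E)$. For $d\ge4$, the algebra $\fr{so}(d+1)$ is simple.

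\paragraph{A block with $r\ge3$:}
We show that $\fr s$ acts as $\fr{su}(E)$. Let $\fr g=\IC1+\fr w_\IC|_E$. Choose $h$ with $r$ distinct eigenvalues; its spectral projections $e_1,\dots,e_r$ lie in $\fr g$. For $j\neq k$, the space $\fr g_{jk}=e_j\fr ge_k$ is contained in $\fr g$, being a joint eigenspace of the $\operatorname{ad}e_l$.

For any $\tilde h\in\cV$, the matrix $e_j\tilde he_j$ is a multiple of $e_j$. Otherwise, first-order perturbation theory would give $h+t\tilde h$ more than $r$ eigenvalues for small $t\ne0$. So $\cV|_E$ lies in the span of the $e_j$ and the $\fr g_{jk}$. By Burnside's theorem, these generate $\mathcal E=\operatorname{End}E$ as an associative algebra.

Fix distinct $j,k,l$. As $\mathcal E$ is simple, $e_j\mathcal Ee_k=e_j\mathcal Ee_l\mathcal Ee_k$. This space is thus spanned by products
\[
 x_1x_2\cdots x_m,\qquad x_t\in\fr g_{j_{t-1}j_t},
\]
along walks $j=j_0,j_1,\dots,j_m=k$ in which consecutive labels differ and at least three labels occur.

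Such a walk has three consecutive distinct labels $a,b,c$, since otherwise it would alternate between two. There $x_{t+1}x_t=0$, so $x_tx_{t+1}=[x_t,x_{t+1}]\in\fr g_{ac}$. We may thus delete the middle label $b$.

If $m\ge3$, the deletion can be chosen so that three labels remain. Suppose that deleting $b$ leaves only $a$ and $c$. These are then the two endpoint labels. One neighbor of $b$, say $c$, is interior to the walk, and its other neighbor must be $a$. Deleting this $c$ instead is allowed, and keeps $b$ and both endpoints.

By induction on $m$, every such product lies in $\fr g$. So $\fr g$ contains all $e_j\mathcal Ee_k$ with $j\ne k$, and these generate $\fr{sl}(E)$.

\paragraph{Several blocks:}
On each block of dimension at least two, the image of $\fr s$ is simple. Exactly one simple ideal of $\fr s$ therefore acts there nontrivially. It remains to decide when two different blocks $E,\tilde E$ share this ideal.

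Suppose that they do. A real polynomial in $h$ is then scalar on $E$ if and only if it is scalar on $\tilde E$. For non-scalar $h$, this forces the two sets of eigenvalues to coincide. Indeed, the spectral projection of an eigenvalue belonging to only one block would be zero on the other and non-scalar on that one. In particular, $r=\tilde r$.

If $r\ge3$, the shared ideal gives an isomorphism $\fr{su}(E)\to\fr{su}(\tilde E)$. In suitable unitary bases, any such isomorphism is $x\mapsto x$ or $x\mapsto-x^T$. In the first case, $h|_{\tilde E}-h|_E$ is scalar. It vanishes by equality of the spectra, so the blocks are equivalent, contrary to their choice. In the second case, $h|_{\tilde E}=c-h|_E^T$ for a scalar $c$. Applying the isomorphism to $h^2$ shows that $(c-h|_E)^2+h|_E^2$ is scalar, contrary to $r\ge3$.

If $r=2$, equality of the eigenvalues $c\pm\sqrt q$ gives $(c,q)=(\tilde c,\tilde q)$. Two inequivalent irreducible modules of one complex Clifford algebra exist only for odd $d$, and are related by $\gamma\to-\gamma$. Conversely, for any two blocks with the same $(c,q)$, the image of $\fr s$ on $E\oplus\tilde E$ is $\fr{so}(d+1)$, in the sum of its half-spin representations. For $d\ge5$ this is simple, so the ideal is shared. For $d=3$ it is $\fr{su}(2)\oplus\fr{su}(2)$, so it is not. This gives the stated form of $\fr s$.

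\paragraph{The center:}
The map $x\mapsto(\operatorname{tr}_{E_j}x)_j$ kills commutators and is injective on $\fr z$. Its image is therefore spanned by the images $i(\log p_j(\ell))_j$ of the generators $iV(\ell)$.

The functions $\log f_\beta$ are linearly independent. Indeed, if $\sum_\beta k_\beta\,\rd f_\beta/f_\beta=0$, clearing denominators shows that $f_\beta$ divides $k_\beta\,\rd f_\beta$, so $k_\beta=0$. The image is thus $i$ times the column space of the integer matrix $[t_{j\beta}]$. This gives $\dim\fr z$. Being a rational subspace, $\fr z$ generates a closed torus, so $\sW$ is compact.\qed

\end{document}
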